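\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Symmetric Cones and Shifted Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\definedterm}{\textbf}
\newcommand{\Dr}{D_\mathrm{r}}

\begin{document}

\begin{abstract}
Beck--Bliem--Braun--Savage expressed the lattice point generating function of certain cones with reflection symmetry as a sum over the symmetry group, with numerators given by descent sets.
We give a short proof of their theorem: after a small shift, each lattice point lies in exactly one chamber, and the descents arise from rounding.
The proof uses no parabolic subgroups or coset representatives.
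It also shows that the group need not be almost irreducible and that the cone need not be defined by a single orbit of inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Extending the enumeration of symmetrically constrained compositions by Beck--Gessel--Lee--Savage \cite{BGLS}, Beck--Bliem--Braun--Savage \cite{BBBS} studied cones $C$ cut out by the orbit of one linear inequality under an almost irreducible reflection group $W$.
Their main theorem \cite[Theorem~2.8]{BBBS} says that if the part of $C$ in a fundamental chamber is generated by a basis $b_1, \ldots, b_n$ of a $W$-invariant lattice $\Gamma$, suitably numbered, then
\[
	\sum_{x \in C \cap \Gamma} z^x
	= \sum_{\sigma \in W}
	\frac{\prod_{j \in \Dr(\sigma)} z^{\sigma b_j}}{\prod_{j=1}^n (1 - z^{\sigma b_j})} \, ,
\]
where $\Dr(\sigma)$ is the right descent set of $\sigma$.
The difficulty is to count only once those lattice points that lie in several chambers.
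The proof in \cite{BBBS}, which is the only one we know in the literature, first triangulates $C$ by means of an induction on length.
It then makes the triangulation disjoint, using the facts that the chambers through a point form a coset of a parabolic subgroup and that such a coset has a unique shortest element, recognizable by its descents.

Our aim is to replace both stages by one observation.
Let $\rho$ be a short vector in the interior of the fundamental chamber.
For a lattice point $x$, the point $x + \rho$ lies in exactly one chamber, and since $x$ has integer coordinates, the inequalities describing this chamber can be rounded.
The rounded inequalities are those recorded by the formula above.
Apart from the facts needed to state the theorem, we use only the geometric meaning of a descent, and we include its proof.

Shifting a cone off the lattice is the ``irrational decomposition'' of Beck--Sottile \cite{BeckSottile}, and the idea of the proof is taken from there.
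Closely related perturbation arguments were given by Borisov \cite[Proposition~2.1]{Borisov} and K\"oppe--Verdoolaege \cite{KoeppeVerdoolaege}, and Beck--Hlavacek \cite{BeckHlavacek} applied such half-open decompositions in type~$B$.
The partition of space into half-open chambers governed by descents is classical; it underlies the $P$-partitions of Stanley \cite{Stanley} and Reiner \cite{Reiner} and Bj\"orner's shelling of the Coxeter complex \cite{Bjorner}.
We invoke none of these results.
Our contribution is the reduction of the theorem to the rounding step.
The shift serves only to select a chamber, so we need neither a decomposition theorem for triangulations nor an analysis of the boundary of $C$.

Section~\ref{sec:general} contains the main result, Theorem~\ref{thm:main}, and its complete proof.
The other two sections are supplements.
In Section~\ref{sec:mono} we recover the explicit simplicial description of $C$ inside a chamber, on which the applications in \cite{BBBS} rely.
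In Section~\ref{sec:signs} we illustrate the theorem with a reducible group.

\bigskip

\emph{2020 Mathematics Subject Classification}.
05A15, 51F15, 52B15, 52B20.

\bigskip

\emph{Keywords}.
symmetric cone, lattice point generating function, finite reflection group, descent, irrational decomposition.

\section{General theory} \label{sec:general}

We first fix the terminology and check two elementary facts: Lemma~\ref{lem:descent} interprets descents geometrically, and Lemma~\ref{lem:salient} will guarantee convergence.
The counting takes place in the proof of Theorem~\ref{thm:main}.

\subsection{Reflection groups, chambers, and descents}

Let $V$ be an $n$-dimensional Euclidean space with inner product $(\;\,,\;)$, and let $W \subset \mathrm{O}(V)$ be a finite reflection group.
A \definedterm{chamber} is the closure of a connected component of the complement of the reflecting hyperplanes.
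Fix a chamber $F$, let $H_1, \ldots, H_r$ be its facet hyperplanes, and let $s_j$ be the reflection in $H_j$.
The \definedterm{simple reflections} $s_1, \ldots, s_r$ generate $W$, and $F$ meets each $W$-orbit in exactly one point \cite[\S\S 1.5, 1.12]{Humphreys}.
The chambers are the fundamental domains of \cite{BBBS}.

In particular, the chambers $\sigma F$ cover $V$.
An element of $W$ that maps $F$ to itself fixes $F$ pointwise and so is the identity.
Hence an interior point of $\sigma F$ lies in no $\tau F$ with $\tau \neq \sigma$.

The \definedterm{length} $l(\sigma)$ is the least number of factors needed to write $\sigma$ as a product of simple reflections; note that $l(\sigma^{-1}) = l(\sigma)$.
The \definedterm{right descent set} is
\[
	\Dr(\sigma) := \{ j \in \{1, \ldots, r\} \mid l(\sigma s_j) < l(\sigma) \} \, .
\]
The next lemma and its proof are standard; compare \cite[\S\S 1.6, 1.7]{Humphreys}.

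\begin{lemma} \label{lem:descent}
We have $j \in \Dr(\sigma)$ if and only if $F$ and $\sigma^{-1} F$ lie on opposite sides of $H_j$.
\end{lemma}

\begin{proof}
Suppose that they lie on opposite sides.
Write $\sigma^{-1} = t_1 \cdots t_l$ as a product of $l = l(\sigma)$ simple reflections.
For some $k$, the chambers $\tau F$ and $\tau t_k F$, where $\tau = t_1 \cdots t_{k-1}$, lie on opposite sides of $H_j$.
Their common facet then spans $H_j$, so $s_j = \tau t_k \tau^{-1}$.
Thus $s_j \sigma^{-1} = t_1 \cdots t_{k-1} t_{k+1} \cdots t_l$, and $l(\sigma s_j) < l(\sigma)$.
If they lie on the same side, the first case applies to $\sigma s_j$ and gives $l(\sigma) < l(\sigma s_j)$.
\end{proof}

\subsection{Symmetric and monoconditional cones}

Following \cite{BBBS}, we call a $W$-invariant convex polyhedral cone $C \subset V$ \definedterm{symmetric}, and we put
\[
	C_+ := C \cap F \, .
\]
The group $W$ is \definedterm{almost irreducible} if $V = V_1 \oplus V_2$, where $V_1$ is a nontrivial irreducible representation of $W$ and $V_2$ is a line fixed pointwise.
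In that case, the \definedterm{monoconditional} cones are the symmetric cones
\begin{equation} \label{eq:mono}
	C = \{ x \in V \mid \forall \, \sigma \in W : \langle \sigma x, \psi \rangle \geq 0 \} \, ,
\end{equation}
where $\psi \in V^*$ is a linear form whose kernel contains neither $V_1$ nor $V_2$.
The only property of these cones that we need, besides their symmetry, is that they are \definedterm{salient}, i.e., that $C \cap (-C) = \{0\}$.

\begin{lemma} \label{lem:salient}
Monoconditional cones are salient.
\end{lemma}

\begin{proof}
The set $C \cap (-C)$ is an invariant subspace contained in $\ker(\psi)$.
As $V_1$ and $V_2$ are irreducible and not isomorphic, the only nonzero invariant subspaces are $V_1$, $V_2$, and $V$.
None of them lies in $\ker(\psi)$.
\end{proof}

\subsection{Generating functions for symmetric cones}

Let $\Gamma \subset V$ be a $W$-invariant lattice of rank $n$.
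A cone is \definedterm{unimodular} if it is generated by a basis of $\Gamma$, whose members are then its \definedterm{primitive generators}.
If the series $\sum_{x \in C \cap \Gamma} e^{-\langle x, \phi \rangle}$ converges on a nonempty open subset of $V^*_\mathbf{C} := V^* \otimes_\mathbf{R} \mathbf{C}$ and extends meromorphically to $V^*_\mathbf{C}$, the extension is the \definedterm{generating function} $f_C$.

\begin{theorem} \label{thm:main}
Let $W$ be a finite reflection group, and let $C$ be a salient symmetric cone such that $C_+$ is unimodular.
The primitive generators $b_1, \ldots, b_n$ of $C_+$ can be numbered so that $b_j \notin H_j$ for $j = 1, \ldots, r$, and for any such numbering
\begin{equation} \label{eq:main}
	f_C(\phi) = \sum_{\sigma \in W}
	\frac{\prod_{j \in \Dr(\sigma)} e^{-\langle \sigma b_j, \phi \rangle}}
	{\prod_{j=1}^n \bigl( 1 - e^{-\langle \sigma b_j, \phi \rangle} \bigr)} \, .
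\end{equation}
\end{theorem}

The theorem of Beck--Bliem--Braun--Savage is the following special case.

\begin{corollary}[{\cite[Theorem 2.8]{BBBS}}] \label{cor:BBBS}
Let $W$ be almost irreducible, and let $C$ be a monoconditional cone such that $C_+$ is unimodular.
Then $r = n-1$, exactly one numbering of the primitive generators satisfies $b_j \notin H_j$ for $j = 1, \ldots, n-1$, and with this numbering \eqref{eq:main} holds.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $x_1, \ldots, x_n$ for the coordinates of $x \in V$ in the basis $b_1, \ldots, b_n$, so that $\Gamma = \mathbf{Z}^n$ and $C_+ = \mathbf{R}^n_{\geq 0}$.

\emph{The chamber in coordinates.}
Averaging an interior point of $C$ over $W$ gives an interior point $p$ of $C$ that is fixed by $W$.
It lies on every $H_j$, and hence in $C_+$.
For any $x \in V$ and all sufficiently small $t > 0$, we therefore have
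\[
	x \in F
	\iff p + tx \in C_+
	\iff x_i \geq 0 \text{ for all $i$ with } p_i = 0 \, .
\]
So the $H_j$ are coordinate hyperplanes, and $b_j \notin H_j$ means that $H_j = \{ x \mid x_j = 0 \}$.
The required numbering thus exists, and with any such numbering
\begin{equation} \label{eq:chamber}
	F = \{ x \in V \mid x_1 \geq 0, \ldots, x_r \geq 0 \} \, .
\end{equation}

\emph{The shift.}
Choose an interior point $\rho$ of $F$ so close to $0$ that all coordinates of all points of $W\rho$ lie in $(-1, 1)$.
By Lemma~\ref{lem:descent}, for $j \leq r$,
\[
	(\sigma^{-1} \rho)_j \in
	\begin{cases}
		(-1, 0) & \text{if } j \in \Dr(\sigma), \\
		(0, 1) & \text{otherwise.}
	\end{cases}
\]
Let $x \in \Gamma$ and $\sigma \in W$, and put $m := \sigma^{-1} x \in \mathbf{Z}^n$.
The first $r$ coordinates of $\sigma^{-1}(x + \rho) = m + \sigma^{-1}\rho$ are not integers, so $x + \rho$ is never on the boundary of $\sigma F$.
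Hence $x + \rho \in \sigma F$ for exactly one $\sigma \in W$.
Moreover, rounding the inequalities \eqref{eq:chamber} gives
\begin{equation} \label{eq:round}
	x + \rho \in \sigma F
	\iff m_j \geq [j \in \Dr(\sigma)] \text{ for } j = 1, \ldots, r \, ,
\end{equation}
where $[P]$ is $1$ if $P$ holds and $0$ otherwise.

\emph{The sum.}
The inequalities in \eqref{eq:round} imply $m \in F$.
When they hold, $x \in C$ is therefore equivalent to $m \in C_+$, that is, to $m_j \geq 0$ for all $j > r$.
Sorting the points $x \in C \cap \Gamma$ by the chamber of $x + \rho$ thus yields the disjoint union
\[
	C \cap \Gamma = \bigsqcup_{\sigma \in W}
	\Bigl\{ \sum_{j=1}^n m_j \, \sigma b_j \Bigm|
	m_j \in \mathbf{Z}, \ m_j \geq [j \in \Dr(\sigma)] \text{ for } j = 1, \ldots, n \Bigr\} \, .
\]
Since $C$ is salient, some real linear form is positive on $C \setminus \{0\}$.
So the conditions $\Re \langle \sigma b_j, \phi \rangle > 0$, for all $\sigma$ and $j$, define a nonempty open subset of $V^*_\mathbf{C}$.
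On this subset, the sum of $e^{-\langle x, \phi \rangle}$ over the part indexed by $\sigma$ is a product of $n$ absolutely convergent geometric series, and its value is the term of \eqref{eq:main} indexed by $\sigma$.
The right-hand side of \eqref{eq:main} is meromorphic on $V^*_\mathbf{C}$, so it is $f_C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BBBS}]
Theorem~\ref{thm:main} applies by Lemma~\ref{lem:salient}.
The fixed space $V_2 = H_1 \cap \cdots \cap H_r$ has dimension $n - r$ by \eqref{eq:chamber}, so $r = n-1$.
Each $H_j$ omits exactly one generator, which determines $b_1, \ldots, b_{n-1}$ and hence $b_n$.
\end{proof}

\section{Cones with a single orbit of constraints} \label{sec:mono}

A unimodular cone is simplicial, so Corollary~\ref{cor:BBBS} did not require the result \cite[Lemma~2.5]{BBBS} that $C_+$ is simplicial for every monoconditional cone.
To find the $b_j$ in examples, however, one wants the inequalities for $C_+$ obtained in the proof of that lemma.
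They follow without induction from the classical argument that maximizes an inner product over an orbit.

\begin{proposition}[{\cite[Lemma 2.5 and its proof]{BBBS}}]
Let $C$ be the monoconditional cone \eqref{eq:mono}.
Define $v \in V$ by $\langle x, \psi \rangle = -(x, v)$, and let $x_0$ be the point of $Wv$ in $F$.
Then
\[
	C_+ = \{ x \in F \mid (x, x_0) \leq 0 \} \, ,
\]
and this cone is full-dimensional and simplicial.
\end{proposition}

\begin{proof}
We have $x \in C$ if and only if $\max_{y \in Wv} (x, y) \leq 0$.
Let $\alpha_j$ be the unit normal of $H_j$ pointing towards $F$.
If $x$ is interior to $F$ and $y$ attains the maximum, then $(x, \alpha_j) > 0$ and
\[
	0 \leq (x, y - s_j y) = 2 \, (x, \alpha_j) (y, \alpha_j)
\]
for all $j$, so $y \in F$ and $y = x_0$.
By continuity, the maximum is $(x, x_0)$ for all $x \in F$, which gives the description of $C_+$.

The $\alpha_j$ are simple roots and hence linearly independent \cite[\S 1.3]{Humphreys}, so they form a basis of $V_2^\perp$.
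For $0 \neq u \in V_2$ we have $(u, x_0) = (u, v) \neq 0$, so $x_0 \notin V_2^\perp$.
Thus $C_+$ is defined by $n$ linearly independent inequalities.
\end{proof}

\section{Cones with sign-change symmetry} \label{sec:signs}

Since Theorem~\ref{thm:main} allows reducible groups, it can be applied with a group smaller than the full symmetry group of a cone.
Consider $\Gamma = \mathbf{Z}^n$, with standard basis $e_1, \ldots, e_n$, and the cone over the cross-polytope,
\[
	C = \{ x \in \mathbf{R}^n \mid \lvert x_1 \rvert + \cdots + \lvert x_{n-1} \rvert \leq x_n \} \, .
\]
Let $W = \{\pm 1\}^{n-1}$ act by changing the signs of the first $n-1$ standard coordinates, and let $F$ be the chamber on which these coordinates are nonnegative.
Then $C_+$ is unimodular, with $b_j = e_j + e_n$ for $j < n$ and $b_n = e_n$, and $\Dr(\epsilon) = \{ j \mid \epsilon_j = -1 \}$ for $\epsilon \in W$.
In the variables $z_j := e^{-\langle e_j, \phi \rangle}$, the sum \eqref{eq:main} factors as
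\[
	f_C = \frac{1}{1 - z_n} \prod_{j=1}^{n-1}
	\left( \frac{1}{1 - z_j z_n} + \frac{z_j^{-1} z_n}{1 - z_j^{-1} z_n} \right) .
\]
Setting $z_1 = \cdots = z_{n-1} = 1$ and $z_n = t$ gives $(1+t)^{n-1}/(1-t)^n$, the well-known Ehrhart series of the cross-polytope.
In \cite[Corollary~4.4]{BBBS}, this series is quoted and compared with the sum over the hyperoctahedral group to obtain the distribution of the comajor index.
Both sides of that comparison are thus instances of Theorem~\ref{thm:main}.

\end{document}
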